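\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title[$p$-adic multiple $L$-values and finite sums]{$p$-adic multiple $L$-values and finite sums of cyclotomic multiple harmonic values}
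\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furusho and Jarossay expanded the values of $p$-adic multiple $L$-functions at positive integers in infinite series of cyclotomic multiple harmonic values. We give a short form of this expansion for every modulus $p^\alpha$, and determine exactly when it can be replaced by a finite expression, uniform in $\alpha$, in such harmonic values and $p$-adic cyclotomic multiple zeta values: only in depth one, and in depth two and odd weight. More generally, we find all linear relations among the $L$-values modulo finite expressions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The $p$-adic multiple $L$-function $L_{p,r}$ of Furusho, Komori, Matsumoto and Tsumura \cite{FKMT} extends the Kubota--Leopoldt $L$-function to $r$ variables. It depends on an integer $c\geqslant2$ prime to $p$. For $\bn=(n_i)_r\in\N^r$, of depth $r$ and weight $|\bn|=\sum n_i$, the number $p^{|\bn|}L_{p,r}((n_i)_r;(\omega^{-n_i})_r;(1)_r;c)$ is the case $q=p$ of
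\begin{equation}\label{eq:L}
\LL_q(\bn)=q^{|\bn|}\int_{\substack{(x_i)_r\in\Z_p^r\\ q\nmid x_1+\dots+x_i\ (1\leqslant i\leqslant r)}}\ \prod_{i=1}^r\frac{d\tilde\mm_c(x_i)}{(x_1+\dots+x_i)^{n_i}}\qquad(q=p^\alpha,\ \alpha\geqslant1).
\end{equation}
The passage from $p$ to $p^\alpha$ is proposed in the final remark of \cite{FJ}. In the same way, the cyclotomic multiple harmonic values $\HH_q$ (Definition \ref{def:H}) and the $p$-adic cyclotomic multiple zeta values $\zeta_{p,\alpha}$ of \cite{J1,J2} are defined for all $\alpha$, and the expansions relating them in \cite{J1} are uniform in $\alpha$.

For $r=1$ there are two classical descriptions of the $L$-values: an infinite series of harmonic sums (\cite{W}, Theorem 5.11), and Coleman's finite formula in terms of $p$-adic polylogarithms \cite{C}. Furusho and Jarossay (\cite{FJ}, Theorem 1) extended the first to every $r$, and Fan \cite{Fa} then wrote their coefficients in terms of the twisted multiple Bernoulli numbers $\BB$. The second was extended in \cite{FKMT}, Theorem 3.41, but at the cost of roots of unity of order divisible by $p$. This leaves the question whether the series of \cite{FJ} can be replaced by a finite formula of level prime to $p$.

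We first record a shorter form of the expansion of \cite{FJ,Fa}, valid for all $q$ and all integer indices. Its proof is elementary.

\begin{Theorem}\label{thm:expansion}
For every $\bn\in\Z^r$ and $q=p^\alpha$, the value $\LL_q(\bn)$ is equal to
\begin{equation}\label{eq:expansion}
\sum_{\mathbf l\in\N_0^r}\prod_{i=1}^r\binom{-n_i}{l_i}\sum_{\bxi}\sum_{I_1,\dots,I_b}(-1)^{r-b}\,
\BB\Big(\big(\textstyle\sum_{i\in I_j}l_i\big)_{j};(\xi_{\min I_j}^q)_j\Big)\displaystyle\prod_{j=1}^b\HH_q\Big((n_i+l_i)_{i\in I_j};\big(\tfrac{\xi_i}{\xi_{i+1}}\big)_{i\in I_j}\Big).
\end{equation}
Here $\bxi$ runs over $(\mu_c\setminus\{1\})^r$, $\xi_{r+1}=1$, and $I_1,\dots,I_b$ runs over the $2^{r-1}$ partitions of $\{1,\dots,r\}$ into successive intervals. For $\bn\in\N^r$ the term indexed by $\mathbf l$ has valuation $\geqslant|\bn|+|\mathbf l|$, so the convergence is uniform in $p$ and $\alpha$.
\end{Theorem}

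Our main result says exactly when an infinite series is needed. Fix $p$ and regard $\LL(\bn)=(\LL_q(\bn))_q$ as a sequence indexed by $q=p^\alpha$. The algebra $\FF$ of \emph{finite expressions} (Definition \ref{def:F}) contains all polynomials over $\C_p$ in $q^{\pm1}$, in the $\HH_q$ and in the $\zeta_{p,\alpha}$, of any weight, any depth and any level prime to $p$.

Define $\Lambda(\bn)=(\Lambda_q(\bn))_q$ by \eqref{eq:L} with $\tilde\mm_c$ replaced by the odd measure $\tilde\mm_c-\frac{c-1}2\delta_0$. Then
\begin{equation}\label{eq:parity}
\LL(\bn)=\sum_{I_1,\dots,I_b}\Big(\frac{c-1}2\Big)^{r-b}\Lambda\Big(\big(\textstyle\sum_{i\in I_j}n_i\big)_j\Big),\qquad\quad \Lambda(\bn)=0\ \text{ if } r\not\equiv|\bn| \bmod 2 .
\end{equation}
The vanishing comes from the substitution $(x_i)\mapsto(-x_i)$; parity relations of this kind appear in \cite{FKMT}. Apart from these relations and the values of depth one, nothing is finite.

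\begin{Theorem}\label{thm:main}
Let $p$ be any prime and $c\geqslant2$ any integer prime to $p$.
\begin{enumerate}
\item[(i)] The sequences $\Lambda(\bn)$ with $\bn\in\N^r$, $r\geqslant2$ and $r\equiv|\bn|\bmod 2$ are linearly independent over $\C_p$ modulo $\FF$.
\item[(ii)] For $\bn\in\N^r$, we have $\LL(\bn)\in\FF$ if and only if $r=1$, or $r=2$ and $|\bn|$ is odd.
\item[(iii)] Modulo $\FF$, the $\LL(\bn)$ with positive entries and weight $k\geqslant2$ span a space of dimension $2^{k-2}$ if $k$ is even, and $2^{k-2}-1$ if $k$ is odd.
\end{enumerate}
\end{Theorem}

No period conjecture is assumed. On the other hand, the powers of $p$ are essential to the proof: we do not exclude a finite formula that would hold for $q=p$ only (Remark \ref{rem:primes}).

To prove Theorem \ref{thm:main}, we interpolate $\Lambda_q(\bn)$ by an analytic function of $q$, continue it to $\C_p\setminus\Q_p$, and study its growth near $\Q_p$. The idea of viewing $\HH_q$ as a power series in $q$ is due to Jarossay \cite{J2}. Difference operators were used by \"Unver \cite{U} to prove the independence of certain $p$-adic iterated sums.

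The plan is the following. We give the definitions in \S\ref{sec:def} and prove Theorem \ref{thm:expansion} in \S\ref{sec:exp}. We construct $p$-adic multiple Hurwitz zeta functions in \S\ref{sec:hur} and study their growth in \S\ref{sec:growth}. In \S\ref{sec:sing} we turn a finite formula into a relation among these functions, which is shown to be impossible in \S\ref{sec:end}.

\section{Definitions}\label{sec:def}

We recall the measures and the harmonic values that we use, and define finite expressions.

Put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We fix embeddings of $\overline\Q$ in $\C$ and $\C_p$. All measures are bounded, $\delta_a$ is the Dirac measure at $a$, and $Ef(x)=f(x+1)$. For a root of unity $\xi\neq1$ of order prime to $p$, let $\mm_\xi(a+p^n\Z_p)=\xi^a/(1-\xi^{p^n})$ for $0\leqslant a<p^n$, and let $\tilde\mm_c=\sum_{\xi\in\mu_c\setminus\{1\}}\mm_\xi$. On continuous functions on $\Z_p$ the operator $1-\xi E$ is invertible, and
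\begin{equation}\label{eq:measure}
\begin{gathered}
(1-\xi E)^{-1}f(x)=\int f(x+a)\,d\mm_\xi(a),\\
\mm_\xi(qU)=\mm_{\xi^q}(U),\qquad \mm_\xi(-U)=\delta_0(U)-\mm_{\xi^{-1}}(U).
\end{gathered}
\end{equation}
The twisted multiple Bernoulli numbers of \cite{FKMT} are
\[
\BB((l_j)_b;(\xi_j)_b)=\int_{\Z_p^b}\prod_{j=1}^b(v_1+\dots+v_j)^{l_j}\,d\mm_{\xi_j}(v_j).
\]
For $\xi_j\in\mu_c\setminus\{1\}$ they lie in $\Z[1/c,\mu_c]$ and do not depend on $p$.

\begin{Definition}\label{def:H}
For integers $m_i$ and roots of unity $\theta_i$ of order prime to $p$, put
\[
\HH_q((m_i)_d;(\theta_i)_d)=\sum_{q>t_1>\dots>t_d>0}\ \prod_{i=1}^d\theta_i^{t_i}\Big(\frac q{t_i}\Big)^{m_i},
\]
which is $1$ if $d=0$. For positive $m_i$ these are, up to a change of indexing, the \emph{cyclotomic multiple harmonic values} of \cite{FJ}.
\end{Definition}

\begin{Definition}\label{def:F}
A sequence $(a_q)_{q=p^\alpha}$ belongs to $\FF$ if there are $f\in\N$ and a finite $\C_p$-linear combination of sequences $q^s\HH_q((m_i)_d;(\theta_i)_d)$, with $s\in\Z$, $d\geqslant0$ and $m_i\in\N$, which equals $a_q$ whenever $f\mid\alpha$.
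\end{Definition}

By the harmonic product, $\FF$ is an algebra. It contains the sequences $\zeta_{p,\alpha}$. Indeed, up to powers of $q$ they are by definition matrix coefficients of the $\alpha$-th iterate of the crystalline Frobenius (\cite{J2}, \S1.1.3). A suitable $f$-th iterate is linear and acts on the weight-graded pieces by distinct powers of $p^f$, hence is diagonalizable. So $\zeta_{p,\alpha}$ is a Laurent polynomial in $q$ for $f\mid\alpha$. Also, splitting \eqref{eq:L} according to the valuation of $x_1$ gives
\begin{equation}\label{eq:depth1}
\Lambda_q(n)=\LL_q(n)=\frac{q^n-1}{p^n-1}\LL_p(n),\qquad\text{so that }\Lambda(n)\in\FF\quad(n\in\N).
\end{equation}

For $\theta\ne1$ and $j\in\Z$ put $\ell_j(\theta)=\int_{\Z_p^\times}m^jd\mm_\theta(m)$, and for $j\geqslant1$ put $\ell_j(1)=(1-p^j)\zeta(-j)$. For $j\geqslant1$ and every $\theta$, the number $\ell_j(\theta)$ is the value of $\sum_{p\nmid m}\theta^mm^{-s}$ at $s=-j$, and
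\begin{equation}\label{eq:ellparity}
\ell_j(\theta^{-1})=(-1)^{j+1}\ell_j(\theta).
\end{equation}

Let $K/\Q_p$ be finite. Under multiplicative convolution, the $K$-valued measures on $\Z_p^\times$ form a product $\mathbb M$ of integral domains, indexed by the classes modulo $\max(2,p-1)$. By Weierstrass preparation (\cite{W}, Chapter 7), the moments $\int m^nd\lambda$, for $n\in\Z$ in such a class, are all zero if the corresponding component of $\lambda$ is zero, and are non-zero with finitely many exceptions otherwise.

\section{Decomposition of the measure modulo $q$}\label{sec:exp}

We prove Theorem \ref{thm:expansion} by restricting the measure to residue classes.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
For $-q<t<q$, the definition of $\mm_\xi$ and \eqref{eq:measure} give
\[
\int_{t+q\Z_p}f\,d\mm_\xi=\xi^t\int_{\Z_p}f(t+qv)\,d\big(\mm_{\xi^q}-1_{t<0}\,\delta_0\big)(v).
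\]
Let $t_i\in[1,q-1]$ be the residue of $x_1+\dots+x_i$, put $t_0=0$, and write $x_i=t_i-t_{i-1}+qv_i$. We get
\[
\LL_q(\bn)=\sum_{\bxi}\sum_{(t_i)_r}\int_{\Z_p^r}\prod_{i=1}^r\Big(\frac{\xi_i}{\xi_{i+1}}\Big)^{t_i}\Big(\frac{t_i}q+v_1+\dots+v_i\Big)^{-n_i}d\big(\mm_{\xi_i^q}-1_{t_i<t_{i-1}}\delta_0\big)(v_i).
\]
Since $|q/t_i|_p\leqslant1/p$, the $i$-th power equals the uniformly convergent series $\sum_{l_i}\binom{-n_i}{l_i}(q/t_i)^{n_i+l_i}(v_1+\dots+v_i)^{l_i}$. Expand the product of the measures, and start a new interval $I_j$ at each $i$ for which $\mm_{\xi_i^q}$ is chosen; this includes $i=1$. The $t_i$ then decrease strictly in each interval and satisfy no other condition. The sum over $(t_i)_r$ gives the product of the $\HH_q$, and the integral gives $\BB$. The bound on the valuation follows from $|q/t_i|_p\leqslant1/p$.
\end{proof}

\section{$p$-adic multiple Hurwitz zeta functions}\label{sec:hur}

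We construct these functions on $\C_p\setminus\Z_p$ and compare their values at $x$ and at $p^ax$.

Fix a multiple $c'$ of $c$ prime to $p$, a power $P>1$ of $p$ with $P\equiv1\bmod c'$, and a finite extension $K\ne\Q_p$ containing $\mu_{c'}$ and the values of the Dirichlet characters modulo $c'$. Let $\eps(x)$ be the distance from $x$ to $\Q_p$, and let $D=\{x\in\C_p:|x|_p<p\}$.

We use non-commutative series in letters $y_{n,\theta}$, with $n\in\N$ and $\theta\in\mu_{c'}$. The word $w=y_{n_1,\theta_1}\cdots y_{n_d,\theta_d}$ has \emph{shape} $(n_i)_d$, \emph{depth} $d$, \emph{weight} $|w|=\sum n_i$ and \emph{colour} $\Theta(w)=\theta_1\cdots\theta_d$. We put $\Theta_i(w)=\theta_i\cdots\theta_d$, and write $w^{(a)}$ for $w$ with each $\theta_i$ replaced by $\theta_i^a$. The coefficient of $w$ in a series $S$ is $S[w]$; this notation and $w^{(a)}$ are extended linearly in $w$. Let $\sigma$ be the automorphism $w\mapsto\Theta(w)w$, and put
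\[
y(x)=\sum_{n,\theta}y_{n,\theta}\,x^{-n},\qquad Y(x)=\exp y(x),\qquad \Pi_q(x)=\sigma Y(x+1)\cdot\sigma^2Y(x+2)\cdots\sigma^{q-1}Y(x+q-1).
\]

Let $X\subset\C_p$ be a closed disc minus finitely many disjoint open discs with centres $a_i$. Put $\OO_{\log}(X)=\OO(X)[(\log(x-a_i))_i]$, where $\log p=0$. This ring satisfies the \emph{identity principle}: an element that vanishes near a point is zero. Indeed, by the Mittag-Leffler expansion no non-zero $\sum c_i/(x-a_i)$ is the derivative of a meromorphic function on $X$. By Ostrowski's theorem \cite{O}, primitives are algebraically independent over a differential field as soon as no non-trivial constant combination of them lies in that field. So the germs of the $\log(x-a_i)$ are algebraically independent over $\OO(X)$.

Diamond's digamma function $\Psi(x)=\lim_ap^{-a}\sum_{t=0}^{p^a-1}\log(x+t)$ is defined on $\C_p\setminus\Z_p$ \cite{D}. It satisfies $\Psi(x+1)=\Psi(x)+1/x$ and, with $\mathrm B_n$ the Bernoulli numbers,
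\[
\Psi(x)=\frac1{p^a}\sum_{t=0}^{p^a-1}\Psi\Big(\frac{x+t}{p^a}\Big),\qquad\quad\Psi(x)=\log x-\sum_{n\geqslant1}\frac{\mathrm B_n}{n(-x)^n}\quad(|x|_p>1).
\]
Hence $\Psi$ is bounded on $K\setminus\OO_K$, and $\Psi=O(\eps^{-1})$ on $\OO_K\setminus\Z_p$. If $X\cap\Q_p=\emptyset$, these formulas also show that $\Psi(mx)$ is an element of $\OO(X)\oplus\bigoplus_i\C_p\log(x-a_i)$ depending continuously on $m\in\Q_p^\times$.

\begin{Lemma}\label{lem:Z}
There is a series $Z(x)=Z^\circ(x)\exp(-\Psi(x)y_{1,1})$, where $Z^\circ$ has constant term $1$ and coefficients rigid analytic on $\C_p\setminus\Z_p$ and defined over $K$, such that
\[
Z(x)=Y(x)\,\sigma Z(x+1).
\]
Each $Z[w]$ is bounded on $K\setminus\OO_K$ and is $O(\eps^{-|w|})$ on $\OO_K\setminus\Z_p$. Moreover $Z[u]Z[v]=Z[u\sh v]$, where $\sh$ is the shuffle product.
\end{Lemma}

\begin{proof}
Put $\phi_i(x)=i!/(x(x+1)\cdots(x+i))$. Suppose that $x$ is at distance $\geqslant p^{-a}$ from $\Z_p$, with $a\in\N_0$. The integers $t$ with $v_p(x+t)>b-1$ are congruent modulo $p^b$, so the denominator has valuation at most $\sum_{b=1}^a(\lfloor i/p^b\rfloor+1)$. Thus $|\phi_i(x)|_p\leqslant p^{a-\lfloor i/p^{a+1}\rfloor}$.

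For $h\geqslant1$ let $\mathcal S_h$ be the space of series $\sum a_i\phi_i$ with $a_i\in K$ and $|a_i|_p=O((i+1)^{h-1})$. They are rigid analytic on $\C_p\setminus\Z_p$, tend to $0$ at infinity, and are $O(p^{ah})$ at distance $\geqslant p^{-a}$ from $\Z_p$. We have
\[
(1-E)\phi_i=\phi_{i+1},\qquad x^{-1}\phi_i=\sum_{j>i}\phi_j/j .
\]
So $1-\theta E$ is bijective on $\mathcal S_h$ for $\theta\in\mu_{c'}\setminus\{1\}$, and $x^{-1}\mathcal S_{h}\subset(1-E)\mathcal S_{h+1}$.

We must solve $Z^\circ(x)=Y(x)\,\sigma Z^\circ(x+1)\exp(-y_{1,1}/x)$. This prescribes $(1-\Theta(w)E)Z^\circ[w]$ as a combination of functions $x^{-n}Z^\circ[w'](x+1)$ with $n\geqslant1$ and $n+|w'|=|w|$. The combination is $0$ for $w=y_{1,1}$, and $1/x$ for the other words of weight one. By induction there is a solution with $Z^\circ[w]\in\mathcal S_{|w|}$, which gives the bounds.

Let $\Delta$ be the coproduct for which the letters are primitive. Then $\Delta Z^\circ$ and $Z^\circ\otimes Z^\circ$ satisfy the same equation. A coefficient of lowest weight of their difference is periodic and rigid analytic, hence constant, and it tends to $0$ at infinity. So $Z^\circ$ and $Z$ are group-like.
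\end{proof}

The next lemma is a version, for difference equations, of the Frobenius structure used in \cite{J1}.

\begin{Lemma}\label{lem:Frob}
Let $Q>1$ be a power of $p$. There are series $C$ and $G(x)$ over $K$ with constant term $1$, with $C$ constant and $G$ analytic on $D$, and a continuous automorphism $\varphi$ such that
\[
\varphi\sigma=\sigma^Q\varphi,\qquad\varphi(y_{n,\theta^Q})=Q^{-n}y_{n,\theta}+(\text{words of weight}>n),
\]
and such that, with $A(x)=\Pi_Q(Qx)\,\sigma^QG(x+1)$,
\begin{align}
G(x)\varphi(Y(x))&=Y(Qx)A(x),\label{eq:Fa}\\
A(x)\varphi(\Pi_q(x))&=\Pi_{Qq}(Qx)\,\sigma^{Qq}G(x+q)\qquad(q\in\N),\label{eq:Fb}\\
Z(Qx)&=G(x)\varphi(Z(x))\,C\qquad(x\in D\setminus\Z_p).\label{eq:Fc}
\end{align}
\end{Lemma}

\begin{proof}
The operator $1-\theta E$ is onto on the functions analytic on $D$. For $\theta\ne1$ this follows from \eqref{eq:measure}. For $\theta=1$ we send $x^i$ to $-\mathrm B_{i+1}(x)/(i+1)$, whose norm on $|x|_p\leqslant\rho$ is at most $p(i+1)\rho^{i+1}$ if $\rho\geqslant1$.

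Note that $\Pi_Q(Qx)$ is analytic on $D$. We solve $G(x)Y'(x)=Y(Qx)\Pi_Q(Qx)\sigma^QG(x+1)$ by induction on the weight, requiring $Y'[w]\in x^{-1}K[x^{-1}]$ to have a pole of order $\leqslant|w|$ for $w$ non-empty. The equation at $w$ reads
\[
(1-\Theta(w)^QE)G[w]+Y'[w]=Y(Qx)[w]+R_w ,
\]
where $R_w$ is already known and is analytic on $D$, apart from a pole of order $<|w|$ at $0$. We take for $Y'[w]$ the polar part of the right-hand side, and solve for $G[w]$. Let $\varphi(y_{n,\theta^Q})$ be the part of colour $\theta$ of the coefficient of $x^{-n}$ in $\log Y'(x)$. Since $(\log Y'(x)-y(Qx))[w]$ has a pole of order $<|w|$, the map $\varphi$ has the stated form, and \eqref{eq:Fa} holds.

Equation \eqref{eq:Fb} follows by induction on $q$. By \eqref{eq:Fa} and Lemma \ref{lem:Z}, the series $C(x)=\varphi(Z(x))^{-1}G(x)^{-1}Z(Qx)$ satisfies $C(x)=\sigma^QC(x+1)$. It is periodic and locally analytic, hence locally constant, hence constant by the identity principle.
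\end{proof}

For a word $w$ of weight $h\geqslant1$, equation \eqref{eq:Fc} gives
\begin{equation}\label{eq:selfsim}
Q^hZ[w](Qx)=Z[w^{(Q)}](x)+O(\eps(x)^{1-h})\qquad(x\in\OO_K\setminus\Z_p).
\end{equation}
Apply this with $Q=P$ at the points $P^ax$ and sum over $a$. We see that $\hat Z[w](z)=\lim_aP^{ah}Z[w](P^az)$ exists and is continuous on $K\setminus\Q_p$, and that
\begin{equation}\label{eq:Zhat}
\hat Z[w](Pz)=P^{-h}\hat Z[w](z),\qquad \hat Z[w]-Z[w]=O(\eps^{1-h})\ \text{ on }\OO_K\setminus\Z_p .
\end{equation}
In particular $\hat Z[w]=O(\eps^{-h})$ on all of $K\setminus\Q_p$. We give $\hat Z$ the constant term $1$.

\begin{Lemma}[cf.\ \cite{J2}]\label{lem:interp}
There is a series $\Pi(N,u)$ such that each $N^{|w|}\Pi(N,u)[w]$ is analytic for $N\in D$ and $|u|_p\leqslant1$, and $\Pi(q,u)=\Pi_q(qu)$ for every power $q$ of $P$.
\end{Lemma}

\begin{proof}
Let $w$ be non-empty and put $f_q(u)=q^{|w|}\Pi_q(qu)[w]$, so that $f_1=0$. By \eqref{eq:Fb} with $Q=P$ and induction on $|w|$, we have $f_{Pq}(u)-f_q(u)=\sum_{i\geqslant1}r_i(u)q^i$, where $\sum r_i(u)N^i$ is analytic on the stated domain. Hence $f_q(u)=\sum_{i\geqslant1}r_i(u)(q^i-1)/(P^i-1)$, and the $P^i-1$ are units.
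\end{proof}

\section{Growth of averages of multiple Hurwitz zeta functions}\label{sec:growth}

We show that an average of the $Z[w]$ can grow more slowly than expected only if certain products of $L$-values are linearly dependent.

For $h\geqslant1$, call a function \emph{$h$-small} if it is $O(\eps^{1-h})$ on $\OO_K^\times\setminus\Z_p$. Put $g(z)=(1-Y(z)^{-1})\hat Z(z)$. Let $C_0$ be the Banach space of continuous functions $\Q_p\to K$ that tend to $0$ at infinity.

\begin{Lemma}\label{lem:scales}
Let $S$ be a profinite set, $s\mapsto\gamma_s$ a continuous map $S\to C_0$, and $\tau$ a $K$-valued measure on $S\times\Z_p$. Suppose that $\int\gamma_s((x+v)/Q)\,d\tau(s,v)$ tends to $0$, uniformly in $x\in\Z_p^\times$, as $Q$ runs through the powers of $P$. Then $\int\phi(v)\gamma_s\,d\tau(s,v)=0$ for every continuous $\phi$ supported on $\Z_p^\times$.
\end{Lemma}

\begin{proof}
The pairs with $x+v\in\Z_p^\times$ contribute $o(1)$. So we may restrict $\tau$ to $S\times\Z_p^\times$, and the hypothesis then holds for all $x\in\Z_p$. For $U\subset\Z_p$ compact open put $b_U=\int_{v\in U}\gamma_s\,d\tau$. Suppose that these are not all zero, and normalize $\tau$ so that $\max_U\|b_U\|=1$.

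The $b_U$ lie in a compact subset of $C_0$, so they have finitely many reductions $\bar b_U$ modulo the maximal ideal. For some $a\geqslant1$ all $\bar b_U$ are supported on $p^{-a}\Z_p$ and constant modulo $p^a\Z_p$. Put $R=p^{2a}$, $Q'=p^{-a}Q$ and $\beta_t(U)=\bar b_U(-p^{-a}t)$ for $0\leqslant t<R$. The $\beta_t$ are measures with values in the residue field, not all zero. By taking Riemann sums, the hypothesis gives, for all sufficiently high powers $Q$,
\[
\sum_t\beta_t(-x-Q't+Q'R\,\Z_p)=0\qquad(x\in\Z_p).
\]
In terms of the power series $\beta_t(T)=\int(1+T)^vd\beta_t(v)$, this says that $T^{Q'R}$ divides $\sum_t(1+T^{Q'})^t\beta_t(T)$. Write $\sum_t(1+T')^t\beta_t(T)=\sum_{i<R}\beta'_i(T)T'^i$, and take the least $i$ with $\beta'_i\ne0$. If $Q'>\operatorname{ord}_T\beta'_i$, our series has order $Q'i+\operatorname{ord}_T\beta'_i<Q'R$, a contradiction.
\end{proof}

In the next two lemmas, $w$ runs over the words of weight $h\geqslant1$, and $\lambda_w\in\mathbb M$.

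\begin{Lemma}\label{lem:step}
If $F(x)=\sum_w\int Z[w](mx)\,d\lambda_w(m)$ is $h$-small, then
\[
\sum_w\ell_j(\Theta(w))\int m^{-j}g[w](mz)\,d\lambda_w(m)=0\qquad(j\geqslant1,\ z\in K\setminus\Q_p).
\]
\end{Lemma}

\begin{proof}
For $s\in\Z_p$ let $\mm_{\theta,s}$ be the measure on $\Z_p$ with power series $(1-(1+T)^s)/(1-\theta(1+T))$. It is bounded by $1$ and weakly continuous in $s$, also for $\theta=1$, and $f(0)-f(s)=\int(1-\theta E)f\,d\mm_{\theta,s}$. By Lemma \ref{lem:Z} and \eqref{eq:Zhat}, we have $(1-\Theta(w)E)Z[w]=g[w]+O(\eps^{1-h})$ on $\OO_K\setminus\Z_p$. Therefore
\[
F(x)-F(x+p)=\sum_w\iint g[w]\big(m(x+a/m)\big)\,d\mm_{\Theta(w),pm}(a)\,d\lambda_w(m)+O(\eps(x)^{1-h}).
\]
Put $x=x_0+Qz$, with $x_0\in\Z_p^\times$ and $Q$ a power of $P$, and multiply by $Q^h$. Since $Q^hg[w](Qz')=g[w](z')$, we obtain the hypothesis of Lemma \ref{lem:scales}, with $v=a/m$ and $\gamma_{w,m}(t)=g[w](m(z+t))$. These functions tend to $0$ at infinity uniformly in $m$, because every term of $g[w]$ contains a negative power of its argument. Hence
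\[
\sum_w\int g[w](mz)\Big(\int\phi(a/m)\,d\mm_{\Theta(w),pm}(a)\Big)d\lambda_w(m)=0
\]
for every continuous $\phi$ supported on $\Z_p^\times$.

Take $\phi(v)=-p^j\mathrm B_{j+1}(v/p)/(j+1)$ on $\Z_p^\times$, so that $\phi(v)-\phi(v+p)=v^j$ there. If $\Theta(w)\ne1$, the inner integral is $\int_{\Z_p^\times}(a/m)^jd\mm_{\Theta(w)}(a)=m^{-j}\ell_j(\Theta(w))$. If $\Theta(w)=1$ and $m\in\N$, it is $\sum_{0\leqslant a<pm}\phi(a/m)$, which equals $m^{-j}\ell_j(1)$ by the distribution relation of the Bernoulli polynomials. This extends to $m\in\Z_p^\times$ by continuity.
\end{proof}

\begin{Lemma}\label{lem:shape}
Suppose that $\sum_w\int g[w](mz)\,d\lambda_w(m)=0$ on $K\setminus\Q_p$. Let $(n_i)_d$ be a shape of weight $h$ such that $\lambda_w=0$ for all $w$ of lexicographically smaller shape. Then for all $j_2,\dots,j_d\geqslant1$,
\[
\sum_{w\text{ of shape }(n_i)_d}\ \prod_{i=2}^d\ell_{j_i}(\Theta_i(w))\int m^{-h-j_2-\dots-j_d}\,d\lambda_w(m)=0 .
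\]
\end{Lemma}

\begin{proof}
If $d=1$, only single letters occur, and for them $g[w](z)=z^{-h}$. Let $d\geqslant2$. Up to $(h-n_1)$-small functions, $g[w](z)$ equals $z^{-n_1}Z[w'](z)$ if $w=y_{n_1,\theta}w'$, and equals $0$ if the first letter of $w$ has weight $>n_1$. So Lemma \ref{lem:step} applies in weight $h-n_1$ to $\lambda'_{w'}=\sum_\theta m^{-n_1}\lambda_{y_{n_1,\theta}w'}$. The measures $\ell_{j_2}(\Theta(w'))m^{-j_2}\lambda'_{w'}$ thus satisfy our hypotheses for the shape $(n_2,\dots,n_d)$, and we conclude by induction.
\end{proof}

Below, Dirichlet characters $\chi$ are primitive, of conductor $f_\chi$, and $L^*(s,\chi)=(1-\chi(p)p^{-s})L(s,\chi)$. For $n\geqslant1$, the value $L^*(-n,\chi)$ vanishes unless $\chi(-1)=(-1)^{n+1}$. The argument for the next lemma is the usual one for Euler products; compare \cite{KMP}.

\begin{Lemma}\label{lem:Dir}
Let $J\subset\N_0$ be finite and non-empty, and let $\mathcal N$ be an infinite set of integers $n>\max J$ of the same parity. The sequences $\big(t^n\prod_{j\in J}L^*(j-n,\chi_j)\big)_{n\in\mathcal N}$, indexed by $t\in\Q_{>0}$ and the tuples $(\chi_j)$ with $\chi_j(-1)=(-1)^{n-j+1}$, are linearly independent.
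\end{Lemma}

\begin{proof}
The values are algebraic, so we may work over $\C$. For $\chi(-1)=(-1)^i$, the value $L(1-i,\chi)$ is $(i-1)!\,(f_\chi/2\pi\sqrt{-1})^iL(i,\bar\chi)$ times a non-zero constant depending only on $\chi$. A non-trivial relation therefore gives $\sum_{(\chi_j)}D_{(\chi_j)}(n)\prod_jL(n+1-j,\bar\chi_j)=0$ on $\mathcal N$, with Dirichlet polynomials $D_{(\chi_j)}$ not all zero. A Dirichlet series with arbitrarily large real zeros is formally zero.

We thus have a formal relation $\sum_iD_i\mathcal E_i=0$ of the following kind: the $D_i$ are non-zero Dirichlet series involving only the primes in a finite set $\Sigma$, and the $\mathcal E_i$ are the Euler products outside $\Sigma$ attached to distinct tuples. Choose one with the fewest terms; it has at least two. The coefficient of $l^{-n}$ in $\mathcal E_i$, for a prime $l\notin\Sigma$, is $a_i(l)=\sum_j\bar\chi_j(l)l^{j-1}$. By Dirichlet's theorem, $a_1(l)\neq a_2(l)$ for some such $l$. Extracting the terms of degree $0$ and $1$ in $l^{-n}$ gives two relations for $\Sigma\cup\{l\}$, with coefficients $D_i$ and $a_i(l)D_i$. Eliminating the first term gives a shorter relation, a contradiction.
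\end{proof}

Put $\chi(m/d)=0$ if $d\nmid m$. For every $n$, the functions $m\mapsto\chi(m/d)$ with $df_\chi\mid n$ form a basis of the functions on $\Z/n\Z$. So there are unique numbers $a_\theta(\chi,d)$, zero unless $df_\chi$ divides the order of $\theta$, such that
\begin{equation}\label{eq:basis}
\theta^m=\sum_{\chi,d}a_\theta(\chi,d)\chi(m/d),\qquad\text{whence}\qquad\ell_j(\theta)=\sum_{\chi,d}a_\theta(\chi,d)\,d^jL^*(-j,\chi)\quad(j\geqslant1).
\end{equation}
Lemma \ref{lem:Dir} with $J=\{0\}$ shows that, for every $j_0\geqslant1$,
\begin{equation}\label{eq:indep}
\text{the sequences }(\ell_j(\theta))_{j\geqslant j_0},\ \theta\in\mu_{c'},\text{ are linearly independent.}
\end{equation}

\begin{Proposition}\label{prop:indep}
Let $U_s$ $(s\in\Z)$ be $K$-linear combinations of words of weight $h\geqslant1$, almost all zero. If $\sum_sx^sZ[U_s](x)$ is $h$-small, then every $U_s$ is zero.
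\end{Proposition}

\begin{proof}
Let $n$ be a positive multiple of $c'$ prime to $p$, so that $Z(x)=Y(x)\Pi_n(x)Z(x+n)$. Put $x=-n+P^az$, multiply the hypothesis by $P^{ah}$ and let $a\to\infty$. This gives $\sum_s(-n)^s\hat Z[U_s](z)=0$. As $n$ takes infinitely many values, $\hat Z[U_s]=0$, and $Z[U_s]$ is $h$-small by \eqref{eq:Zhat}.

Suppose that $U_s=\sum c_ww\ne0$. Lemmas \ref{lem:step} and \ref{lem:shape}, starting from $\lambda_w=c_w\delta_1$, give $\sum c_w\prod_{i=1}^d\ell_{j_i}(\Theta_i(w))=0$ for all $j_i\geqslant1$, where $w$ runs over the smallest shape that occurs. A word is determined by its shape and its $\Theta_i$, so this contradicts \eqref{eq:indep}.
\end{proof}

\section{Singularities of the multiple $L$-values as functions of $q$}\label{sec:sing}

We show that a finite formula forces an explicit average of the $Z[w]$ to be small.

Call a word \emph{admissible} if all its $\Theta_i$ differ from $1$. For $\bxi\in(\mu_c\setminus\{1\})^r$, the word $w(\bn,\bxi)=y_{n_1,\xi_1/\xi_2}\cdots y_{n_r,\xi_r}$ is admissible, with $\Theta_i=\xi_i$. For $x\in\Z_p$ let $y_q(x)$ be $y(x)$ if $q\nmid x$, and $0$ otherwise. Suffixes of admissible words are admissible, so the equation
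\begin{equation}\label{eq:Phi}
\Phi_q(x)=\exp(y_q(x))\,\sigma\Phi_q(x+1)\qquad(x\in\Z_p)
\end{equation}
makes sense for series given only on admissible words. By \eqref{eq:measure} and induction, it has a unique continuous solution with constant term $1$. The similar equations below are solved in the same sense. Put $\Lambda'_q(\bn)=q^{|\bn|}\sum_{\bxi}\Phi_q(0)[w(\bn,\bxi)]$.

\begin{Lemma}\label{lem:change}
The difference $\Lambda(\bn)-\Lambda'(\bn)$ is a $\Q$-linear combination of sequences $\Lambda'(\bn')$ of the same weight and of depths $r-2,r-4,\dots$.
\end{Lemma}

\begin{proof}
Let $\iota$ be the automorphism that preserves weight and colour and sends $y(x)$ to the odd series $\log\frac{1+y(x)/2}{1-y(x)/2}$. Then $S=(1+y_q/2)^{-1}\iota(\Phi_q)$ satisfies $(1-\sigma E)S=\frac12(1+\sigma E)(y_qS)$. By \eqref{eq:measure}, the operator $\frac12(1+\xi E)(1-\xi E)^{-1}$ is integration against $\mm_\xi-\frac12\delta_0$. Since $y_q(0)=0$, we get $\Lambda_q(\bn)=q^{|\bn|}\sum_{\bxi}\iota(\Phi_q(0))[w(\bn,\bxi)]$. Now $\iota(\Phi_q)[w]-\Phi_q[w]$ is a combination of the $\Phi_q[w']$, where $w'\neq w$ arises by contracting blocks of odd length of $w$ to single letters. Its coefficients are rational and depend only on these lengths. Summing over $\bxi$ gives the claim.
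\end{proof}

Suppose from now on that Theorem \ref{thm:main} (i) is false. By Lemma \ref{lem:change} and \eqref{eq:depth1}, some non-trivial combination $\sum b_\bn\Lambda'(\bn)$, over indices with $r\geqslant2$ and $r\equiv|\bn|\bmod2$, lies in $\FF$. The harmonic sums are the coefficients of $\prod_{0<t<q}\sigma^t(1+y(t))$, which is the image of $\Pi_q(0)$ under a fixed automorphism preserving weight and colour. So, for suitable $c'$ and $P$, there are finitely many combinations of words $U_s$ such that
\begin{equation}\label{eq:relation}
\sum_\bn b_\bn\Lambda'_q(\bn)=\sum_sq^s\,\Pi_q(0)[U_s]\qquad(q=P,P^2,\dots).
\end{equation}
After applying a suitable $K$-linear map $\C_p\to K$, we may assume that all coefficients lie in $K$.

For each weight $k$ that occurs, let $e_k$ be the smallest entry of all the $\bn$ of weight $k$ with $b_\bn\ne0$, and put $h_k=k-e_k\geqslant1$. Writing $\overleftarrow v$ for the reverse of a word $v$, we define
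\begin{gather*}
\partial_ew=\sum_{w=u\,y_{e,\theta}\,v}(-1)^{\operatorname{depth}v}\,u\sh\overleftarrow v,\qquad
V_{k,\eta}=\sum_{|\bn|=k}\ \sum_{\bxi:\ \xi_1=\eta}b_\bn\,\partial_{e_k}w(\bn,\bxi),\\
F_k(x)=\sum_{\eta\in\mu_c\setminus\{1\}}\int_{\Z_p^\times}m^{-e_k}Z[V_{k,\eta}](mx)\,d\mm_\eta(m).
\end{gather*}
Since $Z$ is group-like, $Z[\partial_ew]=\sum_\theta(Zy_{e,\theta}Z^{-1})[w]$.

\begin{Proposition}\label{prop:small}
For at least one of these weights $k$, the function $F_k$ is $h_k$-small.
\end{Proposition}

\begin{proof}
\emph{Interpolation.} Let $\Phi(N,u)$ be the solution of $\Phi(N,u)=\Pi(N,u)\,\sigma\Phi(N,u+1)$ on $u\in\Z_p$. Its coefficients are analytic in $N\in D$, apart from a pole at $0$. Iterating \eqref{eq:Phi} shows that $\Phi(q,u)=\Phi_q(qu)$ for the powers $q$ of $P$. These tend to $0$, so \eqref{eq:relation} gives
\begin{equation}\label{eq:relationN}
\sum_{\bn,\bxi}b_\bn N^{|\bn|}\Phi(N,0)[w(\bn,\bxi)]=\sum_sN^s\,\Pi(N,0)[U_s]\qquad(N\in D\setminus\{0\}).
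\end{equation}

\emph{Continuation.} Fix a power $Q>1$ of $P$, apply Lemma \ref{lem:Frob}, and write $S^\flat=\varphi^{-1}(S)$. By \eqref{eq:Fb} and the same interpolation argument,
\begin{equation}\label{eq:contPi}
\Pi(N,u)=A^\flat(Nu)^{-1}\,\Pi^\flat(QN,u)\,\sigma G^\flat(Nu+N).
\end{equation}
Hence $\tilde\Phi(u)=A^\flat(Nu)\Phi(N,u)$ is the solution of
\begin{equation}\label{eq:contPhi}
\tilde\Phi(u)=T(u)\,\sigma\tilde\Phi(u+1),\qquad T(u)=\Pi^\flat(QN,u)\,\sigma M(Nu+N),
\end{equation}
where, by \eqref{eq:Fa},
\begin{equation}\label{eq:M}
M(z)=G^\flat(z)A^\flat(z)^{-1}=\Big(1+G^\flat(z)\big(Y(z)^{-1}-1\big)G^\flat(z)^{-1}\Big)Y(Qz)^\flat .
\end{equation}
Extend $G$ to $\C_p\setminus\Q_p$ by \eqref{eq:Fc}, and then $A$ by \eqref{eq:Fa}. For $a\in\N$ let $X=\{N:|QN|_p\leqslant1,\ \eps(N)\geqslant p^{-a}\}$. For $m\in\Z_p$, each coefficient of $G(mN)$ and $A(mN)$ is an element of $\OO_{\log}(X)$, of bounded degree in the logarithms, that depends continuously on $m$. For $Q\mid m$ this follows from the power series on $D$, and for $Q\nmid m$ from Lemma \ref{lem:Z} and the properties of $\Psi$. Thus \eqref{eq:contPi} and \eqref{eq:contPhi} extend both sides of \eqref{eq:relationN} from $X\cap D$ to elements of $\OO_{\log}(X)$. By the identity principle, \eqref{eq:relationN} holds at $N=x/Q$ for all $x\in\OO_K^\times\setminus\Z_p$.

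\emph{Growth.} Put $N=x/Q$ and $\eps=\eps(x)$. The implied constants may depend on $Q$. The coefficients of $\Pi^\flat(x,u)$ are bounded, and so are those of $M(mN)$ for $Q\mid m$. For $Q\nmid m$, the coefficients of $Z(mN)$, $Y(mN)$ and $Y(mx)$ are bounded, and \eqref{eq:Fc} gives
\begin{equation}\label{eq:Gtop}
G^\flat(mN)[w]=Q^{|w|}Z[w](mx)+O(\eps^{1-|w|}).
\end{equation}
With \eqref{eq:contPi} this yields
\begin{equation}\label{eq:Pitop}
\Pi(N,0)[w]=Q^{|w|}Z[\sigma w](x)+O(\eps^{1-|w|}).
\end{equation}

Now let $w=w(\bn,\bxi)$ with $b_\bn\neq0$, and put $k=|\bn|$, $e=e_k$ and $\eta=\xi_1$. All letters of $w$ have weight $\geqslant e$. Let $v$ be a non-empty block of consecutive letters of $w$. In each term of $M[v]$ given by \eqref{eq:M}, at least one letter of $v$ is taken by a bounded factor. So $M(mN)[v]$ and $T(u)[v]$ are $O(\eps^{e-|v|})$. By induction $\tilde\Phi(u)[v]=O(\eps^{e-|v|})$ if $v$ is a suffix. Consequently, in the equation \eqref{eq:contPhi} at $w$, all terms that cut $w$ into at least two non-empty pieces are $O(\eps^{2e-k})$, hence $O(\eps^{1-h_k})$. The same holds for the bounded term $\Pi^\flat(x,u)[w]$, and for $(\Phi(N,0)-\tilde\Phi(0))[w]$. By \eqref{eq:measure}, then by \eqref{eq:M} and \eqref{eq:Gtop}, we have modulo $O(\eps^{1-h_k})$
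\[
\Phi(N,0)[w]\equiv\int_{Q\nmid m}M(mN)[w]\,d\mm_\eta(m)\equiv-Q^kx^{-e}\int_{Q\nmid m}m^{-e}Z[\partial_ew](mx)\,d\mm_\eta(m).
\]
Multiply by $b_\bn$, and sum over the $\bn$ of weight $k$ and over $\bxi$. We have $V_{k,\eta}^{(p)}=V_{k,\eta^p}$. So, by \eqref{eq:measure} and \eqref{eq:selfsim}, the set $p^i\Z_p^\times$ contributes $p^{-ik}F_k(x)$ to the sum of the last integrals, up to the same error. The part of weight $k$ of the left-hand side of \eqref{eq:relationN} is therefore
\begin{equation}\label{eq:Ltop}
-x^{h_k}\,\frac{1-Q^{-k}}{1-p^{-k}}\,F_k(x)+O(\eps^{1-h_k}).
\end{equation}

\emph{Variation of $Q$.} Let $h$ be the largest of the $h_k$ and of the weights of the words in the $U_s$. Let $U'_s$ be the part of weight $h$ of $\sigma U_s$. By \eqref{eq:relationN}, \eqref{eq:Pitop} and \eqref{eq:Ltop}, the function
\[
\sum_sQ^{h-s}x^sZ[U'_s](x)+x^h\sum_{k:\ h_k=h}\frac{1-Q^{-k}}{1-p^{-k}}F_k(x)
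\]
is $h$-small for infinitely many $Q$. It is a Laurent polynomial in $Q$, so all its coefficients are $h$-small, and so is its value at $Q=1$. By Proposition \ref{prop:indep}, all $U'_s$ vanish. Hence $h=h_k$ for some $k$, and the coefficient of $Q^{-k}$ shows that $F_k$ is $h$-small.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

We derive a contradiction from Proposition \ref{prop:small}.

Fix $k$ as in that proposition and write $e=e_k$, $h=h_k$. Only indices $\bn$ of weight $k$ are considered from now on. For $\theta\in\mu_c$, let $W_{\eta,\theta}$ be the part of colour $\theta$ of $V_{k,\eta}$, and put $W_\theta=\sum_{\eta\ne1}\eta\,W_{\eta,\theta}$. Call $\theta$ \emph{good} if it has order $c$, or if $c=2$.

The algebra $\mathbb M$ acts on the continuous functions on $K\setminus\Q_p$ by $\lambda\star f(z)=\int m^{-e}f(mz)\,d\lambda(m)$. A function is \emph{torsion} if it is killed by a non-zero-divisor. With $\mm_\eta$ restricted to $\Z_p^\times$, Lemma \ref{lem:step} gives
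\begin{equation}\label{eq:Rj}
\sum_{\eta\neq1}\sum_\theta\ell_j(\theta)\,(m^{-j}\mm_\eta)\star g[W_{\eta,\theta}]=0\qquad(j\geqslant1).
\end{equation}

\begin{Lemma}\label{lem:torsion}
If $\theta$ is good, then $g[W_\theta]+\delta_{-1}\star g[W_\theta^{(-1)}]$ is torsion.
\end{Lemma}

\begin{proof}
Extend scalars to the total ring of fractions of $\mathbb M$, a product of fields. It contains the Kubota--Leopoldt pseudo-measures $\kappa_\chi$, whose $n$-th moments are $L^*(-n,\chi)$ for $n\geqslant1$. By \eqref{eq:basis}, $\mm_\eta=\sum a_\eta(\chi,d)\,\delta_d\kappa_\chi$. So \eqref{eq:Rj} becomes
\[
\sum_{\chi,\psi,t}t^jL^*(-j,\psi)\,(m^{-j}\kappa_\chi)\star\Gamma_{\chi,\psi,t}=0,\qquad
\Gamma_{\chi,\psi,t}=\sum_{d'/d=t}\ \sum_{\eta,\theta}a_\eta(\chi,d)a_\theta(\psi,d')\,\delta_d\star g[W_{\eta,\theta}].
\]
This is a linear system with rows $j\geqslant1$ and finitely many columns $(\chi,\psi,t)$. Consider it in the field attached to a class of integers $n$. The columns with $\chi\psi(-1)\ne(-1)^n$ vanish. We claim that the others are independent.

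By Lemma \ref{lem:Dir} with $J=\{0\}$, there are disjoint finite sets $J_\chi$ of rows $j$, with $(-1)^{n-j+1}=\chi(-1)$, such that each matrix $(t^jL^*(-j,\psi))$ is square and invertible; here $j\in J_\chi$, and $(\chi,\psi,t)$ runs over the remaining columns with the given $\chi$. Take the determinant of the system on the rows $J=\bigcup J_\chi$. For large $n$, its $n$-th moment is a linear combination, with coefficients independent of $n$, of products $\prod_{j\in J}L^*(j-n,\chi_j)$. The product with $\chi_j=\chi$ for $j\in J_\chi$ has as coefficient, up to sign, the product of the determinants of the above matrices. By Lemma \ref{lem:Dir} the moments are not all zero, which proves the claim.

It follows that $\Gamma_{\chi,\psi,t}+\chi\psi(-1)\,\delta_{-1}\star\Gamma_{\chi,\psi,t}$ is torsion. Take $t=c/f_\psi$, which forces $d=1$ and $d'=t$. We have $a_{\theta^{-1}}(\chi,d)=\chi(-1)a_\theta(\chi,d)$ and $W_{\eta,\theta}^{(-1)}=W_{\eta^{-1},\theta^{-1}}$. Also $\sum_\chi a_\eta(\chi,1)=\eta$, by \eqref{eq:basis} at $m=1$. Summing over $\chi$, we find that
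\[
\sum_\theta a_\theta(\psi,c/f_\psi)\big(g[W_\theta]+\delta_{-1}\star g[W_\theta^{(-1)}]\big)
\]
is torsion. The functions $\theta\mapsto a_\theta(\psi,c/f_\psi)$, for $f_\psi\mid c$, are linearly independent and supported on the roots of order $c$. There are as many of them as such roots, so the lemma follows for $\theta$ of order $c$. If $c=2$, the value $t=1/2$ gives in the same way the assertion for $W_1-W_{-1}$, and hence for $W_1$.
\end{proof}

\begin{Lemma}\label{lem:noword}
If $\theta$ is good, then $W_\theta$ contains no word of depth $\geqslant2$.
\end{Lemma}

\begin{proof}
Write $W_\theta=\sum c_ww$ and suppose the contrary. The shape $(h)$ is the largest of weight $h$, so the smallest shape in $W_\theta$ has a depth $d\geqslant2$. We have $d+1\equiv k\bmod2$ by the parity condition on the indices. Let $\lambda$ be a non-zero-divisor that kills the function of Lemma \ref{lem:torsion}. Apply Lemma \ref{lem:shape} to $\lambda_w=m^{-e}\big(\lambda\cdot(c_w\delta_1+c_{w^{(-1)}}\delta_{-1})\big)$. With $j=j_2+\dots+j_d$ and $w$ running over the smallest shape, we get
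\[
\int m^{-k-j}d\lambda\ \cdot\sum_w\big(c_w+(-1)^{k+j}c_{w^{(-1)}}\big)\prod_{i=2}^d\ell_{j_i}(\Theta_i(w))=0 .
\]
The integral is non-zero for large $j$. By \eqref{eq:ellparity} and $d+1\equiv k$, the sum equals $2\sum_wc_w\prod_{i\geqslant2}\ell_{j_i}(\Theta_i(w))$. All words of $W_\theta$ have $\Theta_1=\theta$, so \eqref{eq:indep} shows that these $c_w$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compute the coefficient in $W_\theta$ of a word $t$ of weight $h$ and colour $\theta$, with letters coloured in $\mu_c$. It is a sum over the ways of splitting $t$ into two complementary subsequences $u$ and $\overleftarrow v$. The conditions $\xi_i\ne1$ say that no non-empty prefix of $\overleftarrow v$ has colour $1$, and that $\eta$ does not belong to the set $\mathcal P(u)$ of colours of the prefixes of $u$, the empty one included. Since $\sum_{\eta\in\mu_c}\eta=0$, a splitting that satisfies the first condition contributes
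\begin{equation}\label{eq:split}
-(-1)^{\operatorname{depth}v}\ b_{(\operatorname{shape}u,\,e,\,\operatorname{shape}v)}\sum_{\pi\in\mathcal P(u)}\pi .
\end{equation}

Suppose that some $\bn$ with $b_\bn\ne0$ and $r\geqslant3$ has an entry $n_i=e$. Choose $\bn$ and $i$ with these properties and with $r-i$ minimal. In each of the following cases we contradict Lemma \ref{lem:noword}.
\begin{itemize}
\item Let $i<r$. Take $t$ of shape $(n_1,\dots,n_{i-1},n_r,\dots,n_{i+1})$, whose $i$-th letter has a colour $\theta$ of order $c$ and whose other letters have colour $1$. By minimality, only splittings with $\operatorname{depth}v\geqslant r-i$ contribute. As $\overleftarrow v$ must begin with the $i$-th letter, there is exactly one such splitting. The coefficient is $\pm b_\bn\neq0$.
\item Let $i=r$ and $c\geqslant3$. Take $t$ of shape $(n_1,\dots,n_{r-1})$, whose last letter has a colour $\theta$ of order $c$ and whose other letters have colour $1$. By \eqref{eq:split} the coefficient is $b_{(n_1,\dots,n_{r-2},e,n_{r-1})}-(1+\theta)b_\bn$. It cannot vanish for both $\theta$ and $\theta^{-1}$.
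\item Let $i=r$ and $c=2$. Take $t$ of shape $(n_1,\dots,n_{r-1})$ with all colours $1$. The coefficient is $-b_\bn\ne0$.
\end{itemize}

So $e$ occurs only in indices of depth two. Then $k$ is even, $b=b_{(h,e)}$ and $b'=b_{(e,h)}$ are not both zero, and $V_{k,\eta}=\sum_{\xi\ne1}(b\,y_{h,\eta/\xi}-b'y_{h,\xi})$. Put $j'=-k-j$ and $S_j=\sum_{\xi\ne1}\ell_j(\xi)$. For $j\geqslant1$ we have $S_j=(c^{j+1}-1)\ell_j(1)$, and \eqref{eq:Rj} reads
\[
\sum_{\eta\ne1}\ell_{j'}(\eta)\Big(b\big(S_j+\ell_j(1)-\ell_j(\eta)\big)-b'S_j\Big)=0 .
\]
We rewrite this as
\[
(c^{j+1}-1)R_j+b\,S_jS_{j'}=0,\qquad R_j=(b-b')S_jS_{j'}-b\sum_{\eta\ne1}\ell_j(\eta)\ell_{j'}(\eta).
\]
The left-hand side of the first equation is the $j$-th moment of an element of $\mathbb M$, so it vanishes for all $j\in\Z$. Exchange $j$ and $j'$ and subtract. Since $R_j=R_{j'}$, we get $R_j=0$ for $j\geqslant1$, and hence $b\,S_jS_{j'}=0$. Now $S_j\neq0$ for all odd $j\geqslant1$, so $S_{j'}\ne0$ for all but finitely many odd $j'$. Therefore $b=0$, and $R_j=0$ gives $b'=0$. This contradiction proves (i).

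For (ii), use \eqref{eq:parity}. If $r=1$, or if $r=2$ and $|\bn|$ is odd, only a term of depth one remains, and it lies in $\FF$ by \eqref{eq:depth1}. In all other cases one of $r$ and $r-1$ is at least $2$ and congruent to $|\bn|$ modulo $2$. The terms of that depth have positive coefficients, so $\LL(\bn)\notin\FF$ by (i).

For (iii), the relation \eqref{eq:parity} is unitriangular, so the $\LL(\bn)$ and the $\Lambda(\bn)$ of weight $k$ have the same span. There are $2^{k-2}$ indices of weight $k$ with $r\equiv k\bmod2$, and one of them has depth one exactly when $k$ is odd.
\end{proof}

\begin{Example}
For $r=2$, formula \eqref{eq:expansion} is
\begin{multline*}
\LL_q(n_1,n_2)=\sum_{l_1,l_2\geqslant0}\binom{-n_1}{l_1}\binom{-n_2}{l_2}\sum_{\xi_1,\xi_2\ne1}\Big\{\BB(l_1,l_2;\xi_1^q,\xi_2^q)\,\HH_q\big(n_1+l_1;\tfrac{\xi_1}{\xi_2}\big)\HH_q(n_2+l_2;\xi_2)\\
-\BB(l_1+l_2;\xi_1^q)\,\HH_q\big(n_1+l_1,n_2+l_2;\tfrac{\xi_1}{\xi_2},\xi_2\big)\Big\}.
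\end{multline*}
If $k=n_1+n_2$ is odd, the sum of this series is $\frac{c-1}2\cdot\frac{q^k-1}{p^k-1}\LL_p(k)$. If $k$ is even, no non-trivial linear combination of the $k-1$ series of weight $k$ is a finite expression.
\end{Example}

\begin{Remark}\label{rem:primes}
Theorem 1 of \cite{FJ} is stated for the families $(\LL_p(\bn))_{p\nmid c}$ indexed by primes. By Theorem \ref{thm:main}, outside the two cases in (ii), a finite formula for such a family could not extend to the powers of even one prime, whereas \eqref{eq:expansion} and the expansions of \cite{J1} do. We expect the analogue of Theorem \ref{thm:main}, with algebraic coefficients independent of $p$, to hold for the families indexed by primes alone, but we have not proved this.
\end{Remark}

\end{document}
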